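\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\setlist{noitemsep,topsep=0pt}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\def\D{\Delta}
\def\e{\varepsilon}
\def\R{\mathbf{R}}
\def\P{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\marg}{marg}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Linking Decisions Without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\citet{JS} show that incentive constraints cost almost nothing when many decisions are linked, provided that preferences are independent across agents and across problems. We show that neither kind of independence is needed. If the designer knows approximately how often each preference profile occurs, then every ex ante efficient social choice function can be approximated by a finite mechanism without transfers. The approximation holds in every Bayesian equilibrium, however preferences are correlated and whatever the agents know about one another. The key step is to show that efficiency always makes it possible to punish, simultaneously, all the agents who might have lied. When every profile has positive frequency, we also characterize the social choice functions that can be approximated in this way.

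\paragraph{Setting}

We use the notation of \citet{BJK}. There are $n$ agents and a finite set $D$ of decisions. Agent $i$ has a finite set $U_i\subset\R^D$ of possible utility functions, each normalized so that its entries sum to zero.\footnote{Thus functions that differ by a constant are identified. A function and its double are not identified, since intensities matter across problems.} A lottery $y$ gives utility $v_i\cdot y$ under $v_i$. Let $U=U_1\times\cdots\times U_n$. Fix an arbitrary joint distribution $P\in\D(U)$, with support $S$, and take $U_i$ to be the support of its $i$-th marginal. A social choice function, or \emph{rule}, is a map $x\colon U\to\D(D)$. Its payoffs under $Q\in\D(U)$ are
\[
 V_i(x,Q)=\sum_{v\in U}Q(v)\,v_i\cdot x(v).
\]
The designer's target is a rule $f$, with payoffs $V_i^*=V_i(f,P)$. It is \emph{ex ante efficient} if no rule $x$ has $V_i(x,P)\ge V_i^*$ for all $i$, with some inequality strict.

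There are $K$ problems, which are decided simultaneously. The true preferences are $u=(u^1,\dots,u^K)\in U^K$. Agent $i$'s payoff from $y\in\D(D)^K$ is
\[
 \ip{u_i}{y}=\frac1K\sum_{k=1}^K u_i^k\cdot y^k .
\]
We write $\marg u\in\D(U)$ for the empirical distribution of the profiles $u^k$, and $d$ for total variation distance.

An \emph{environment} is a common prior over $u$ and a profile of finitely valued signals, one for each agent, such that agent $i$'s signal reveals $u_i$. Nothing else is assumed. A \emph{mechanism} consists of finite message sets $M_i$ and an outcome function $g\colon\prod_iM_i\to\D(D)^K$. By Nash's theorem, each mechanism has a (possibly mixed) Bayesian equilibrium in each environment. If $m$ is the random message profile, the \emph{error} of the equilibrium is
\[
 \E\Bigl[\frac1K\sum_{k=1}^K d\bigl(g_k(m),f(u^k)\bigr)\Bigr].
\]

Call $f$ \emph{robustly linkable} if for each $\e>0$ there is a constant $C$ with the following property. For every $K$ there is a mechanism such that, in every environment, every Bayesian equilibrium has error at most
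\begin{equation}\label{eq:main}
 \e+C\,\E\bigl[d(\marg u,P)\bigr].
\end{equation}

\begin{thm}\label{thm:main}
Let $P$ be arbitrary and let $f$ be ex ante efficient.
\begin{enumerate}[label=(\roman*)]
\item The rule $f$ is robustly linkable.
\item There is a sequence of mechanisms whose error is $O\bigl((\log K/K)^{1/7}\bigr)$, uniformly over all equilibria of all environments in which $u^1,\dots,u^K$ are independent draws from $P$.
\end{enumerate}
\end{thm}

By (i), a law of large numbers is all that linking requires. If $\marg u$ converges to $P$ in probability as $K$ grows, then we can let $\e$ fall slowly enough that the error vanishes in all equilibria. The profiles could, for example, follow any ergodic process, or be any fixed list with the right limiting frequencies.

To describe all robustly linkable rules, consider a designer who sees reports with joint distribution $Q$. Let $\Gamma_i(Q)$ be the set of distributions $\gamma$ over pairs $(v,w)\in U\times U$ under which $v\sim P$, $w\sim Q$, and $v_{-i}=w_{-i}$ almost surely. These are the ways in which agent $i$ alone could have turned the true profiles $v$ into the reported profiles $w$. The set is nonempty exactly when the marginals $Q_{-i}$ and $P_{-i}$ agree. In this case agent $i$ is a \emph{suspect}. A rule $x$ \emph{deters} $Q$ if
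\begin{equation}\label{eq:deter}
 \E_\gamma[v_i\cdot x(w)]\le V_i^*\qquad\text{for all $i$ and all }\gamma\in\Gamma_i(Q).
\end{equation}
One rule must work against all suspects, even if their interests are opposed.\footnote{This is the analogue of joint rationality in repeated games with imperfect monitoring; see \citet{RT04}.}

\begin{thm}\label{thm:char}
Suppose that $P$ has full support. A rule $f$, efficient or not, is robustly linkable if and only if $f$ deters $P$ and every $Q\in\D(U)$ is deterred by some rule.
\end{thm}

\citet[hereafter JS]{JS} take $P$ to be a product and the problems to be independent. Their mechanism imposes a quota on each agent's reports, and \citet{BJK} give the correct bound on how often an agent lies in it. In the same setting, \citet{MMY} and \citet{BK} show that linking implements the same rules as money does. \citet{BK} also obtain errors of order $K^{-1/2}$ and, with several agents, allow richer beliefs that satisfy independence and exchangeability conditions. For sequential decisions, \citet{ET} and \citet{RT15} allow Markovian preferences and \citet{BJ} obtain sharp rates, but all of them keep independence across agents. \citet{LS} implement efficient rules in a repeated problem with complete information.\footnote{Their 2009 working paper also treats incomplete information, where it obtains existence of equilibrium under additional conditions such as incentive compatibility.} To our knowledge, the extension of JS's theorem to correlated $P$ is new even if the problems are independent, agents observe only their own preferences, and only one good equilibrium is sought. We do not treat sequential decisions or coalitional deviations, and we do not claim that the rate in Theorem~\ref{thm:main}.ii is optimal.

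We begin with two counterexamples, which show that under correlation quotas can fail and linking cannot always replace money. We then build the mechanism and bound its error, using a punishment lemma whose proof completes Theorem~\ref{thm:main}. Theorem~\ref{thm:char} follows from the same construction.

\paragraph{Counterexamples}

In both examples there are two agents, the profiles are drawn independently from $P$, and each agent observes only their own preferences. We leave utilities unnormalized.

In the first example, each problem allocates one object. Agent 1 values it at $4$ or $6$, and agent 2 values it at $3$ or $5$. The profiles $(4,5)$ and $(6,3)$ each have probability $1/3$, and the other two each have probability $1/6$. Let $f$ give the object to the agent who values it more. Agent 2 wins only at $(4,5)$, and $V_1^*=11/3$. Suppose that each agent must report each value half the time, that $f$ is applied to the reports, and that the error vanishes along some sequence of equilibria. In the limit, agent 2 reports $5$ on all the $(4,5)$ problems. By the quota, the problems on which agent 2 reports $5$ and agent 1's value is $6$ then make up at most $1/6$ of the total. By interchanging the reports $4$ and $6$, agent 1 gets at least $4\cdot\frac12+6\cdot\frac13=4>11/3$ in the limit, a contradiction.\footnote{JS also modify the reports so that they follow the product of the marginals. This does not help here, since agent 2 would then win a quarter of the objects instead of a third.}

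In the second example, decisions and types are integers modulo $3$. Type $\theta_1$ of agent 1 gets $1$ from decision $\theta_1$, type $\theta_2$ of agent 2 gets $-1$ from decision $\theta_2$, and all other payoffs are zero. The type $\theta_1$ is uniform and independent of $\theta_2-\theta_1$. Table~\ref{table:ce} gives the distribution of this difference, where $0<\zeta<1/18$, and a rule $f$. If each agent makes the payment in the last column, then truthtelling is a dominant strategy in a single problem.\footnote{By symmetry, let the other agent report $0$, and list the net payoffs of types $(0,1,2)$ in twelfths. For agent 1, reports $0,1,2$ give $(4,6,2)$, $(-2,6,2)$, $(4,3,2)$. For agent 2, they give $-(4,6,2)$, $-(4,6,5)$, $-(10,6,2)$.}

\begin{table}[ht]
\centering
\begin{tabular}{cc|ccc|c}
 & & \multicolumn{3}{c|}{weight of $f$ on} & \\
$\theta_2-\theta_1$ & probability & $\theta_1$ & $\theta_1+1$ & $\theta_1+2$ & payment\\ \hline
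$0$ & $\zeta$ & $4/12$ & $6/12$ & $2/12$ & $0$\\
$1$ & $1-2\zeta$ & $3/12$ & $5/12$ & $4/12$ & $1/12$\\
$2$ & $\zeta$ & $8/12$ & $4/12$ & $0$ & $2/12$
\end{tabular}
\caption{A rule that can be implemented with money but not by linking}
\label{table:ce}
\end{table}

Now take any equilibrium of any mechanism without transfers. Agent 1 can act as if their type on every problem were lower by one. Agent 2 can act as if theirs were higher by one. The two deviations induce the same distribution over pretended type vectors. With probability $1-2\zeta$, the pretended profile on a given problem has the form $(\theta-1,\theta+1)$, and then the deviator's true type is $\theta$, whoever the deviator is. So the two deviation payoffs sum to at least $-2\zeta$, and hence so do the equilibrium payoffs. But $V_1^*+V_2^*=\zeta-1/6<-2\zeta$. The error is therefore bounded away from zero, uniformly in $K$.

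\paragraph{Mechanism}

Let $f$ be ex ante efficient. The feasible payoffs form a polytope, so there are weights $\alpha_i\ge1$ such that $f$ maximizes $\sum_i\alpha_iV_i(\cdot,P)$. Rescale utilities so that every $v_i$ has Euclidean norm $|v_i|\le1$. From now on, constants, including those in $O(\cdot)$, depend only on $(D,U,P,f)$ unless indicated otherwise.

Call agent $j$ \emph{redundant} if $v_j=0$ for all $v\in S$, or if there are $i\ne j$ and $s>0$ with $v_j=sv_i$ for all $v\in S$. We can ignore such an agent. On $S$, the rule $f$ is a function of $v_{-j}$, and any extension of this function is efficient for the other agents under $P_{-j}$. The extension differs from $f$ only on problems with $u^k\notin S$. The fraction of such problems is at most $d(\marg u,P)$, and it is zero in Theorem~\ref{thm:main}.ii. Also $d(\marg u_{-j},P_{-j})\le d(\marg u,P)$. So the theorem for the smaller problem implies the theorem for the original one. Removing agents one at a time, we may assume that none is redundant. (If no agent is left, then $S$ is a singleton and a constant mechanism works.)

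Write $\rho=d(\marg u,P)$, and let $\nu\le\rho$ be the fraction of problems with $u^k\notin S$. For two vectors of length $K$, let $h$ denote the fraction of components in which they differ. Let $\bar y$ be the uniform lottery, which gives every agent utility zero. The mechanism has three ingredients.

The first is a vote with a quadratic budget, as in \citet{HZ}. Let $p=\min_{v\in S}P(v)$. Choose $b\in(0,1]$ so that, for each $i$, distinct points of $U_i\cup\{0\}$ are at least $b$ apart. For $a\in U_i^K$, put $\|a\|=\ip aa^{1/2}$ and
\[
 q(a)=\frac{\kappa\, a}{\max\{\|a\|,\,b\sqrt{p/2}\}},\qquad\text{where }\kappa=\frac{b\sqrt{p/2}}{2n\,\#D}.
\]
The entries of each $q(a)^k$ sum to zero and are at most $1/(2n\,\#D)$ in absolute value. Adding $q(a)$ to the outcome rewards an agent for reporting $a=u_i$. Subtracting it hurts that agent more than anyone else.\footnote{Nonequivalent utilities play the same role here as in \citet{ADS}.}

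\begin{lem}\label{lem:vote}
There is a constant $c\in(0,1)$ such that the following hold for each agent $i$ whenever $\rho\le c$.
\begin{enumerate}[label=(\roman*)]
\item For all $a\in U_i^K$, we have $\ip{u_i}{q(u_i)-q(a)}\ge c\,h(u_i,a)$.
\item If $a_j\in U_j^K$ and $h(u_j,a_j)\le c$ for all $j$, then $\ip{u_i}{q(a_i)}\ge0$, and $\ip{u_i}{q(a_i)}\ge\ip{u_i}{q(a_j)}+c$ for all $j\ne i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho\le p/2$. Each element of $U_i$ then has frequency at least $p/2$ in $u_i$. Some element is nonzero, so $b\sqrt{p/2}\le\|u_i\|\le1$. Put $s=\|u_i\|/\max\{\|a\|,b\sqrt{p/2}\}$. Since $\|sa\|\le\|u_i\|$,
\[
 \ip{u_i}{q(u_i)-q(a)}=\frac{\kappa}{\|u_i\|}\ip{u_i}{u_i-sa}\ge\frac\kappa2\|u_i-sa\|^2 .
\]
If $|s-1|\le b/2$, then $|u_i^k-sa^k|\ge b^2/2$ whenever $a^k\ne u_i^k$. If $s<1-b/2$, the same inequality holds whenever $u_i^k$ is a longest element of $U_i$. If $s>1+b/2$, it holds whenever $u_i^k$ is a shortest nonzero element. In each case $\|u_i-sa\|^2\ge(pb^4/8)\,h(u_i,a)$, which gives (i).

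The inner products in (ii) are continuous functions, not depending on $K$, of the empirical distribution of the pairs $(u^k,a^k)$. This distribution is within $(n+1)c$ of the law of $(v,v)$, where $v\sim P$. At that law, $\ip{u_i}{q(a_j)}$ takes the value $\kappa\E[v_i\cdot v_j]/(\E|v_j|^2)^{1/2}$. This is positive for $j=i$. It is strictly smaller for $j\ne i$, by Cauchy--Schwarz, because no agent is redundant. So (ii) holds for $c$ small enough.
\end{proof}

The second ingredient is a unit of account. As with continuation payoffs in \citet{FLM}, transfers will be paid in decisions. Define
\[
 Z=\operatorname{span}\{(v_1\cdot z,\dots,v_n\cdot z): v\in S,\ z\in\R^D\}\subset\R^n .
\]
By our normalization, $z$ can be taken to have entries summing to zero. So for each $\tau\in Z$ we can choose, linearly in $\tau$, vectors $z_\tau(v)\in\R^D$ with entries summing to zero such that
\begin{equation}\label{eq:pay}
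 \sum_{v\in U}P(v)\,v_i\cdot z_\tau(v)=\tau_i\qquad\text{for all }i.
\end{equation}
If $Z=\R^n$, we can use the transfers of \citet{Groves}. The next lemma provides a substitute that always lies in $Z$. Given a rule $F$ and transfers $t\colon U\to\R^n$, agent $i$'s gain from lying at true profile $v$ and reported profile $w$ is
\[
 G_i(v,w)=\bigl[v_i\cdot F(w)+t_i(w)\bigr]-\bigl[v_i\cdot F(v_i,w_{-i})+t_i(v_i,w_{-i})\bigr].
\]

\begin{lem}\label{lem:transfers}
There are a rule $F$ that equals $f$ on $S$, transfers $t\colon U\to Z$ with $\sum_vP(v)t(v)=0$, and a set $B$ of agents such that
\begin{enumerate}[label=(\roman*)]
\item $G_i(v,w)\le0$ for all $i\in B$ and all $v,w\in U$;
\item $\sum_{i\notin B}\alpha_iG_i(v,w)=0$ whenever $v\in S$ and $w_B=v_B$.
\end{enumerate}
In particular, for every agent $i$, we have $G_i(v,w)\le0$ if $v\in S$ and $w_{-i}=v_{-i}$.
\end{lem}

\begin{proof}
By Carath\'eodory's theorem for cones, there are a possibly empty set $B$ and weights $\alpha_i'>0$ such that the functions $v\mapsto v_i$, for $i\in B$, are linearly independent on $S$, and
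\begin{equation}\label{eq:cara}
 \sum_{i=1}^n\alpha_iv_i=\sum_{i\in B}\alpha_i'v_i\qquad\text{for all }v\in S.
\end{equation}
By linear independence, $Z$ projects onto $\R^B$. Let $F_0(w_B)$ be a lottery $y$ that maximizes $\sum_{i\in B}\alpha_i'w_i\cdot y$. Choose $t^0(w_B)\in Z$ with
\[
 t_i^0(w_B)=\sum_{j\in B\setminus\{i\}}(\alpha_j'/\alpha_i')\,w_j\cdot F_0(w_B)\qquad\text{for }i\in B.
\]
Let $F(w)=f(w)$ for $w\in S$ and $F(w)=F_0(w_B)$ otherwise. Put $F_1(w)=F(w)-F_0(w_B)$, and for every agent $i$ put
\[
 t_i(w)=t_i^0(w_B)-w_i\cdot F_1(w).
\]
Since $F_1$ vanishes outside $S$, we have $t(w)\in Z$.

By efficiency and \eqref{eq:cara}, $F(w)$ also maximizes $\sum_{j\in B}\alpha_j'w_j\cdot y$. Hence $\sum_{j\in B}\alpha_j'w_j\cdot F_1(w)=0$. For $i\in B$, it follows that $t_i(w)=\sum_{j\in B\setminus\{i\}}(\alpha_j'/\alpha_i')\,w_j\cdot F(w)$. These are weighted Groves transfers, so (i) holds.

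For $i\notin B$, the report $w_i$ does not affect $F_0$ or $t^0$, so $G_i(v,w)=(v_i-w_i)\cdot F_1(w)$. If $w\notin S$, this is zero. If $v,w\in S$ and $w_B=v_B$, then \eqref{eq:cara} gives $\sum_{i\notin B}\alpha_i(v_i-w_i)=0$. So (ii) holds. Finally, subtract from $t$ its mean under $P$, which lies in $Z$.
\end{proof}

The third ingredient is a punishment for reports with the wrong frequencies. Fix $\e\in(0,1/4]$, and set
\begin{equation}\label{eq:parameters}
 \delta=c_1\e,\qquad \eta=c_2\e^2,\qquad \phi=c\e\eta/8,\qquad L=\lceil 3n/(c\phi)\rceil .
\end{equation}
Here $c_1$ and then $c_2$ are small positive constants. We require $\eta\le\min\{c,\delta/(4n)\}$, and we impose further upper bounds on $c_1$ and $c_2$ below. Through the end of the proof of Lemma~\ref{lem:round}, the constants in $O(\cdot)$ do not depend on $c_1$ or $c_2$.

Lemma~\ref{lem:punish} below shows that every $Q$ is deterred by some rule. It follows that for every $Q$ there is a rule $x_Q$ such that
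\begin{equation}\label{eq:approxdeter}
 \E_\gamma[v_i\cdot x_Q(w)]\le V_i^*+O(\eta)
\end{equation}
for every $i$ and every $\gamma\in\D(U\times U)$ that has second marginal $Q$, has first marginal within $\eta$ of $P$, and satisfies $\gamma(v_{-i}\ne w_{-i})\le2n\eta$. To see this, we use the error bound of \citet{Hoffman} twice.\footnote{If a finite system of linear equations and inequalities has a solution, then the distance from any point to the solution set is at most a constant times that point's largest constraint violation. The constant depends on the coefficient matrix but not on the right-hand side. Only finitely many matrices arise here.} Let $I$ be the set of agents for whom such a $\gamma$ exists. For $i\in I$ we have $d(Q_{-i},P_{-i})=O(\eta)$. The polytope $\{Q'\in\D(U):Q'_{-i}=P_{-i}\text{ for all }i\in I\}$ contains $P$, so it contains some $Q'$ within $O(\eta)$ of $Q$. Each of agent $i$'s distributions $\gamma$ violates the constraints defining the nonempty polytope $\Gamma_i(Q')$ by $O(\eta)$, so it lies within $O(\eta)$ of that polytope. Take $x_Q$ to be a rule that deters $Q'$.

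We now combine the ingredients into an outcome function for one round of reports. A report profile $\hat u\in U^K$ \emph{passes} if $d(\marg\hat u,P)\le\delta$. Let $T(\hat u)=\frac1K\sum_kt(\hat u^k)\in Z$, and define
\begin{align*}
 X^k(\hat u)&=\begin{cases}F(\hat u^k)+z_{T(\hat u)}(\hat u^k)&\text{if $\hat u$ passes},\\ x_{\marg\hat u}(\hat u^k)&\text{otherwise},\end{cases}\\
 Y^k(\hat u)&=(1-\e)X^k(\hat u)+\e\Bigl(\bar y+\sum_{j=1}^nq(\hat u_j)^k\Bigr).
\end{align*}
If $\hat u$ passes, then $|T(\hat u)|=O(\delta)$. For $c_1$ small, the entries of $z_{T(\hat u)}$ are then at most $\e/(2\#D)$ in absolute value. So $Y^k(\hat u)$ is always a lottery, and it is within $\e$ of $F(\hat u^k)$ when $\hat u$ passes.

Given $u$ and $\hat u$, let $\ell_i=h(u_i,\hat u_i)$ be agent $i$'s fraction of lies, and let $\ell=\sum_i\ell_i$. Agent $i$'s gain from switching to the truth is
\[
 H_i=\ip{u_i}{Y(u_i,\hat u_{-i})-Y(\hat u)}.
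\]

\begin{lem}\label{lem:round}
For suitable $c_1$ and $c_2$, there are weights $\omega_i$, with $1\le\omega_i\le O(1/\e)$, such that the following hold for all $K$, all $u$ with $\rho\le\eta$, and all $\hat u$.
\begin{enumerate}[label=(\roman*)]
\item If $\ell_i>\delta/(2n)$ and $\ell_j\le2\eta$ for all $j\ne i$, then $H_i\ge c\e\delta/(8n)$.
\item If $\ell_j\le\delta/(2n)$ for all $j$, then $\sum_i\omega_iH_i\ge(c\e/2)\,\ell-O(\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i$ and put $\tilde u=(u_i,\hat u_{-i})$. Under either hypothesis, $\tilde u$ passes, because $d(\marg\tilde u,P)\le\rho+\sum_{j\ne i}\ell_j\le\delta$. For $a\in U^K$ and $\tau\in Z$, let
\[
 \xi(a,\tau)=\frac1K\sum_ku_i^k\cdot z_\tau(a^k)-\tau_i
\]
be the mistake made in paying $\tau_i$. If $a$ passes, then
\begin{equation}\label{eq:account}
 \ip{u_i}{X(a)}=\frac1K\sum_k\bigl[u_i^k\cdot F(a^k)+t_i(a^k)\bigr]+\xi(a,T(a)).
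\end{equation}
The function $\xi$ is linear in $\tau$. By \eqref{eq:pay}, $\xi(\tilde u,\tau)=O(d(\marg\tilde u,P)\,|\tau|)$. Also $\xi(\hat u,\tau)-\xi(\tilde u,\tau)=O(\ell_i|\tau|)$ and $|T(\hat u)-T(\tilde u)|=O(\ell_i)$. Therefore, if $\hat u$ passes,
\begin{align*}
 \xi(\hat u,T(\hat u))-\xi(\tilde u,T(\tilde u))
 &=\bigl[\xi(\hat u,T(\hat u))-\xi(\tilde u,T(\hat u))\bigr]+\xi\bigl(\tilde u,T(\hat u)-T(\tilde u)\bigr)\\
 &=O(\delta\ell_i).
\end{align*}
For $c_1$ small, this is at most $(c\e/2)\ell_i$. Write $\bar G_i=\frac1K\sum_kG_i(u^k,\hat u^k)$. By \eqref{eq:account} and Lemma~\ref{lem:vote}.i,
\begin{equation}\label{eq:local}
 H_i\ge(c\e/2)\,\ell_i-(1-\e)\bar G_i\qquad\text{if $\hat u$ passes}.
\end{equation}

For (i), suppose first that $\hat u$ passes. The last sentence of Lemma~\ref{lem:transfers} gives $\bar G_i\le O(\nu+\sum_{j\ne i}\ell_j)=O(\eta)$. Suppose next that $\hat u$ does not pass. Applying \eqref{eq:approxdeter} to the empirical distribution of the pairs $(u^k,\hat u^k)$ gives $\ip{u_i}{X(\hat u)}\le V_i^*+O(\eta)$. Since $d(\marg\tilde u,P)=O(\eta)$, equation \eqref{eq:account} gives $\ip{u_i}{X(\tilde u)}=V_i^*+O(\eta)$. Using \eqref{eq:local} in the first case and Lemma~\ref{lem:vote}.i in the second, we get
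\[
 H_i\ge(c\e/2)\,\ell_i-O(\eta)\ge c\e\delta/(4n)-O(\eta).
\]
This proves (i), for $c_2$ small relative to $c_1$.

In (ii), $\hat u$ passes because $\rho+\ell\le\delta$. By Lemma~\ref{lem:transfers}, $\bar G_i\le0$ for $i\in B$, and $\sum_{i\notin B}\alpha_i\bar G_i\le A(\nu+\sum_{j\in B}\ell_j)$ for some constant $A>0$. Put $\omega_i=\alpha_i$ for $i\notin B$ and $\omega_i=1+2A/(c\e)$ for $i\in B$. Summing \eqref{eq:local} with these weights gives (ii).
\end{proof}

Lemma~\ref{lem:round} does not rule out large lies by several agents at once. For this we adapt the device of \citet{AM}, who collect a report many times and fine the first inconsistency.\footnote{\citet{BM} use this device to obtain robustness to beliefs for rules that are ex post incentive compatible. Neither $f$ nor $Y$ need have that property. In our version, the fine ignores small inconsistencies, and the number of rounds does not grow with $K$.} Each agent $i$ simultaneously submits $L+1$ vectors in $U_i^K$: a \emph{reference report} $a_i$, and a report $\hat u_i(r)$ for each \emph{round} $r=1,\dots,L$. Agent $i$ is \emph{flagged} in round $r$ if $h(a_i,\hat u_i(r))>\eta$. Let $J$ be the set of agents flagged in the earliest round in which anyone is flagged. The \emph{fine} is
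\[
 \Phi=-\frac1{\#J}\sum_{j\in J}q(a_j),
\]
with $\Phi=0$ if nobody is ever flagged. The outcome on problem $k$ is
\begin{equation}\label{eq:mechanism}
 g_k=\mu\sum_{r=1}^LY^k(\hat u(r))+\e\Bigl(\bar y+\sum_{j=1}^nq(a_j)^k\Bigr)+\phi\,(\bar y+\Phi^k),
\end{equation}
where $\mu=(1-\e-\phi)/L$ lies between $1/(2L)$ and $1/L$.

\paragraph{Approximate efficiency}

Fix an environment and an equilibrium of the mechanism \eqref{eq:mechanism}. We bound the error in terms of
\[
 \beta=\P(\rho>\eta)+\E[\nu].
\]
For $r=0,\dots,L$, let $E_r$ be the event that $\rho\le\eta$, that $h(u_j,a_j)\le\eta/2$ for all $j$, and that nobody is flagged in rounds $1,\dots,r$. Put $\beta_r=\P(E_r^c)+\E[\nu]$. We show that $\beta_r$ grows by a bounded factor in each round.\footnote{Compare the argument in \citet{KM} that a unique correlated equilibrium is robust to incomplete information.}

Every deviation that we use replaces one of agent $i$'s reports by $u_i$, on an event determined by $u_i$ and agent $i$'s own message. Such a deviation is feasible in every environment, so its expected gain is at most zero. Its realized gain is always at least $-2$.

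First let agent $i$ replace $a_i$ by $u_i$ whenever $h(u_i,a_i)>\eta/2$. Only the last two terms of \eqref{eq:mechanism} change. If $\rho\le\eta$, then by Lemma~\ref{lem:vote}.i the replacement gains at least $c\e\eta/2-2\phi=2\phi$. Hence
\[
 2\phi\,\P\bigl(\rho\le\eta,\ h(u_i,a_i)>\eta/2\bigr)\le2\,\P(\rho>\eta).
\]
Summing over agents and using \eqref{eq:parameters}, we get $\beta_0\le O(\e^{-3})\beta$.

Now fix $r\ge1$, and let $\ell_i$, $\ell$, and $H_i$ refer to the reports $\hat u(r)$. The gain from replacing $\hat u_i(r)$ by $u_i$ is $\mu H_i+\phi N_i$, where $N_i$ is the change in $\ip{u_i}{\Phi}$. We claim that on $E_{r-1}$,
\begin{equation}\label{eq:fine}
 N_i\ge0,\quad\text{and}\quad N_i\ge c/n\ \text{ if $i$ and another agent are flagged in round $r$}.
\end{equation}
On this event Lemma~\ref{lem:vote}.ii applies, and a truthful report is not flagged. If $i$ was not flagged in round $r$, then $\Phi$ does not change. If only $i$ was flagged, then $\Phi$ was $-q(a_i)$, and no possible fine is worse for $i$. If $i$ was flagged along with others, then $J$ becomes $J\setminus\{i\}$, which raises $\ip{u_i}{\Phi}$ by at least $c/\#J$. This proves \eqref{eq:fine}.

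To rule out large lies, let agent $i$ make the replacement whenever $\ell_i>\delta/(2n)$. Suppose that this happens on $E_{r-1}$. Then $i$ is flagged in round $r$, since $\delta/(2n)\ge2\eta$. If another agent is also flagged, the gain is at least $c\phi/n-2/L\ge1/L$. If not, then $\ell_j\le2\eta$ for all $j\ne i$, and by Lemma~\ref{lem:round}.i the gain is at least $c\e\delta/(16nL)$. Both bounds are at least a constant times $\e^5$. Comparing gains and losses as before, we get
\[
 \P\bigl(E_{r-1}\cap\{\ell_i>\delta/(2n)\}\bigr)\le O(\e^{-5})\,\P(E_{r-1}^c).
\]
So the event $E=E_{r-1}\cap\{\ell_j\le\delta/(2n)\text{ for all }j\}$ has $\P(E^c)\le O(\e^{-5})\beta_{r-1}$.

To rule out small lies, consider for each agent the deviation that always makes the replacement. Add the $n$ equilibrium inequalities with weights $\omega_i$. On $E$, we can use \eqref{eq:fine} and Lemma~\ref{lem:round}.ii, so
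\[
 0\ge\sum_i\omega_i\E[\mu H_i+\phi N_i]\ge\mu\,\frac{c\e}2\E[\ell\,\mathbf 1_E]-\mu\,O(\E[\nu])-O(1/\e)\,\P(E^c).
\]
Since $\mu$ is of order $\e^3$ and $\ell\le n$, it follows that
\begin{equation}\label{eq:lies}
 \E[\ell]\le O(\e^{-10})\,\beta_{r-1}.
\end{equation}
On $E_{r-1}$, a flag in round $r$ requires $\ell>\eta/2$. By Markov's inequality,
\[
 \beta_r\le\beta_{r-1}+(2/\eta)\E[\ell]\le O(\e^{-12})\,\beta_{r-1}.
\]
By induction and \eqref{eq:lies}, there is a constant $A$ such that in every round
\begin{equation}\label{eq:truthful}
 \E[\ell]\le(A\e^{-12})^{L+1}\beta .
\end{equation}
This is our counterpart of the approximate truthfulness bound in \citet{BJK}.

If $\hat u(r)$ passes, then $Y^k(\hat u(r))$ is within $\e$ of $f(u^k)$ on every problem with $\hat u^k(r)=u^k\in S$. The other problems make up a fraction at most $\nu+\ell$. If $\hat u(r)$ does not pass, then $\rho>\eta$ or $\ell>\delta/2$. The last two terms of \eqref{eq:mechanism} have total weight at most $2\e$. By \eqref{eq:truthful} and Markov's inequality, the error is therefore at most
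\begin{equation}\label{eq:error}
 3\e+C_\e\beta,\qquad\text{where } C_\e=1+(1+2/\delta)(A\e^{-12})^{L+1}.
\end{equation}

Since $\beta\le(1+1/\eta)\E[\rho]$ and $\e$ is arbitrary, \eqref{eq:error} gives Theorem~\ref{thm:main}.i. In part (ii), $\nu=0$ almost surely. Hoeffding's inequality and a union bound over subsets of $U$ give $\beta\le2^{\#U}\exp(-2K\eta^2)$. For large $K$, take $\e=A'(\log K/K)^{1/7}$, with $A'\ge1$. Then
\[
 2K\eta^2=2c_2^2(A')^7\e^{-3}\log K,\qquad \log C_\e=O\bigl(\e^{-3}\log(1/\e)\bigr)=O(\e^{-3}\log K),
\]
where the last constant does not depend on $A'$. For $A'$ large enough, $C_\e\beta=O(1/K)$, and part (ii) follows.

It remains to prove that the punishments exist. The second counterexample shows that Groves-like incentives alone do not guarantee this. The idea is to hold down one suspect by treating everyone else as well as possible. By efficiency, their gains come at that suspect's expense. And if another suspect could do better than the reports indicate, the designer could imitate that suspect's lie and treat them better still.

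\begin{lem}\label{lem:punish}
If $f$ is ex ante efficient, then every $Q\in\D(U)$ is deterred by some rule.
\end{lem}

\begin{proof}
Let $I$ be the set of suspects, which we may assume is nonempty. The families $(\lambda_i\gamma_i)_{i\in I}$, with $\lambda\in\D(I)$ and $\gamma_i\in\Gamma_i(Q)$, form a compact convex set. By the minimax theorem, it suffices to fix $\lambda$ and $(\gamma_i)_{i\in I}$ and find a rule $x$ with
\begin{equation}\label{eq:minimax}
 \sum_{i\in I}\lambda_i\bigl(W_i(x)-V_i^*\bigr)\le0,\qquad\text{where }W_i(x)=\E_{\gamma_i}[v_i\cdot x(w)].
\end{equation}
Put $\lambda_j=0$ for $j\notin I$. Relabel the agents so that $\lambda_j/\alpha_j$ is largest at $j=1$. Then $1\in I$.

For a rule $x$ and a suspect $i$, define new rules by
\[
 (\Pi_ix)(v)=\E_{\gamma_i}[x(w)\mid v],\qquad (Rx)(w)=\E_{\gamma_1}[x(v)\mid w],
\]
with arbitrary values at profiles of probability zero. Under $\gamma_i$ we have $v_j=w_j$ for all $j\ne i$. Therefore
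\begin{equation}\label{eq:identities}
\begin{aligned}
 V_i(\Pi_ix,P)&=W_i(x),\\
 V_j(\Pi_ix,P)&=V_j(x,Q)&&\text{for }j\ne i,\\
 V_j(Rx,Q)&=V_j(x,P)&&\text{for }j\ne1.
\end{aligned}
\end{equation}

Choose $x$ to maximize $\sum_{j\ne1}V_j(x,Q)$ subject to $V_j(x,Q)\ge V_j^*$ for all $j\ne1$. The constraint set is compact, and by \eqref{eq:identities} it contains $Rf$.

Consider a suspect $i\ne1$. By \eqref{eq:identities}, the rule $x'=R\,\Pi_ix$ has $V_i(x',Q)=W_i(x)$, and $V_j(x',Q)=V_j(x,Q)$ for $j\ne1,i$. If $W_i(x)>V_i(x,Q)$, then $x'$ would satisfy the constraints and improve on $x$. Hence
\[
 W_i(x)\le V_i(x,Q)\qquad\text{for all }i\in I\setminus\{1\}.
\]
For agent 1, we use efficiency. The rule $\Pi_1x$ cannot have higher weighted welfare than $f$ under $P$, so by \eqref{eq:identities},
\[
 \alpha_1\bigl(W_1(x)-V_1^*\bigr)+\sum_{j\ne1}\alpha_j\bigl(V_j(x,Q)-V_j^*\bigr)\le0 .
\]
Combining the last two displays gives
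\[
 \sum_{i\in I}\lambda_i\bigl(W_i(x)-V_i^*\bigr)\le\sum_{j\ne1}\alpha_j\Bigl(\frac{\lambda_j}{\alpha_j}-\frac{\lambda_1}{\alpha_1}\Bigr)\bigl(V_j(x,Q)-V_j^*\bigr).
\]
Each term on the right is nonpositive, by the choice of agent 1 and the constraints on $x$. This proves \eqref{eq:minimax}.
\end{proof}

\paragraph{Other social choice functions}

We now prove Theorem~\ref{thm:char}, starting with sufficiency. The argument above uses efficiency in three places: to remove redundant agents, in Lemma~\ref{lem:transfers}, and in Lemma~\ref{lem:punish}. With full support, a redundant agent has only one utility function, so removing that agent preserves the hypotheses. The conclusion of Lemma~\ref{lem:punish} is now assumed. We show that the conclusion of Lemma~\ref{lem:transfers} holds with $F=f$ and $B=\{1,\dots,n\}$, in which case the weights $\alpha_i$ are not needed.

Fix $i$, a profile $v_{-i}$, and a cycle of distinct elements of $U_i$. Starting from truthful reporting, let the same small mass of each element report the next one in the cycle when the others' profile is $v_{-i}$. This defines a member of $\Gamma_i(P)$. Since $f$ deters $P$, the gains from these misreports have a nonpositive sum. That is, $f(\cdot,v_{-i})$ is cyclically monotone. By \citet{Rochet}, cyclical monotonicity is equivalent to the existence of transfers under which truthtelling is optimal. So there are transfers $t_i$ with $G_i\le0$ everywhere.

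For the agents with $\#U_i\ge2$, the functions $v\mapsto v_i$ are linearly independent on $S=U$, so $Z$ projects onto their coordinates. For the other agents, $G_i=0$ whatever their transfers are. We can therefore choose the latter transfers so that $t$ takes values in $Z$, and then subtract the mean of $t$. This proves sufficiency.

For necessity, consider the following environment. The profiles $u^k$ are independent draws from $P$. An index $\iota$ is drawn uniformly from $\{0,1,\dots,n\}$, independently of $u$. Agent $i$ observes all of $u$ if $\iota=i$. Otherwise agent $i$ is \emph{uninformed}, and observes only $u_i$ and the fact that $\iota\ne i$. If $f$ is robustly linkable, then there are mechanisms and equilibria whose error vanishes as $K\to\infty$. The error also vanishes conditional on each value of $\iota$.

Let $y^K(\hat u)$ be the expected outcome when every agent $j$ follows the equilibrium strategy of an uninformed agent with preferences $\hat u_j$. Fix $Q$, draw $\hat u^1,\dots,\hat u^K$ independently from $Q$, and define
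\[
 x^K(w)=\frac1K\sum_{k=1}^K\E\bigl[y_k^K(\hat u)\mid\hat u^k=w\bigr]\qquad\text{for }w\in\supp Q,
\]
with arbitrary values elsewhere. Let $\gamma\in\Gamma_i(Q)$. When $\iota=i$, agent $i$ can draw each $\hat u^k$ independently from $\gamma(\cdot\mid u^k)$ and then act as an uninformed agent with preferences $\hat u_i$. Since $\hat u_{-i}=u_{-i}$, this deviation yields $\E_\gamma[v_i\cdot x^K(w)]$. Agent $i$'s equilibrium payoff conditional on $\iota=i$ converges to $V_i^*$. So every limit point of $x^K$ satisfies \eqref{eq:deter}, and hence deters $Q$. For $Q=P$, the rules $x^K$ converge to $f$, because the error vanishes conditional on $\iota=0$. Thus $f$ deters $P$, which completes the proof of Theorem~\ref{thm:char}.

\end{document}
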